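\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}
\newenvironment{mproof}[1][Proof]{\begin{trivlist}\item[]{\em #1: }}{\hfill$\Box$\end{trivlist}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large \bf Lexicographic Semigroupoids of Markov Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\begin{center} \bf Abstract \end{center}
{\small
The lexicographic semigroupoids of mixing subshifts of finite type are classified, together with their triangular operator algebras. Outside an explicit arithmetic family, which contains the full shifts, every isomorphism intertwines powers of the shifts and the automorphism group is virtually cyclic. The isomorphism problem is shown to be decidable. The same argument decides weak equivalence of primitive aperiodic substitutions and so, by a theorem of Barge and Diamond, homeomorphism of one-dimensional substitution tiling spaces.}
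\vspace{.3in}

Take a two-sided subshift of finite type over an ordered alphabet, and call two of its points homoclinic if they have only finitely many different coordinates. Comparing such points at their first difference gives an antisymmetric topological relation. This is the spectrum of a triangular subalgebra of an AF C*-algebra. For full shifts, and for arbitrary products of finite sets indexed by $\ZZ$, the algebras are the alternation algebras classified by Hopenwasser and Power \cite{HP} and by Poon \cite{Poon}. Power \cite{Plex} classified the relations directly, over any countable linear order. He named Markov chains and subshifts as a further case, gave one non-isomorphic pair, and deferred the general problem. We know of no later solution.

Here the problem is solved for all irreducible subshifts of finite type. The answer is quite unlike that for products. The full shifts on $6$ and on $12$ symbols have isomorphic semigroupoids, so that there even the commensurability class of the entropy is lost. This turns out to be exceptional. An ordered mixing subshift of finite type is described by a substitution $\sigma$, which lists the successors of each state in order. If $\sigma$ is aperiodic, then the semigroupoids of $\sigma$ and $\tau$ are isomorphic exactly when
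\[
\sigma^m=qp,\qquad \tau^n=pq
\]
for some $m,n\ge1$ and some morphisms $p,q$ of free semigroups. Moreover every isomorphism intertwines powers of the shifts. If $\sigma$ is periodic, a complete invariant is a finite set $\Pi$ of primes together with a finite subset of $\QQ/\ZZ[\Pi^{-1}]$, taken up to affine maps. In both cases isomorphism can be decided by an algorithm.

Several earlier ideas are used. Classification by intertwining diagrams is due to Herman, Putnam and Skau \cite{HPS} for one-sided ordered Bratteli diagrams, and to Donsig and Hopenwasser \cite{DH} for order preserving systems of triangular algebras. Two-sided ordered diagrams appear in \cite{LT}. The scaling constant of an isomorphism comes from Power \cite{Pout,Plex}. The closest relative of our rigidity theorem is that of Barge and Swanson \cite{BS}, which says that homeomorphic one-dimensional substitution tiling spaces have conjugate powers of their inflations. See also \cite{SY} on mapping class groups. Our proof is combinatorial and gives a computable bound on the powers, which is what the algorithm needs. It rests on Moss\'e's recognisability theorem. The general strategy, of desubstituting a map until it has bounded size, has been used for conjugacies of substitution subshifts by Salo and T\"orm\"a \cite{ST} and by Durand and Leroy \cite{DL}.

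Section 1 fixes the terminology. Section 2 describes the isomorphisms for arbitrary simple two-sided diagrams, stationary or not. Sections 3 and 4 treat the aperiodic and the periodic case, and the automorphism groups are found at the end of section 4. Section 5 contains the algorithm, and the last section gives the consequences for operator algebras.

\section{Preliminaries}

Alphabets are finite, and $B^+$ is the set of nonempty words over $B$. A {\it morphism} is a map $p:A\to B^+$, extended to words by concatenation. The composite $qp$ is $p$ followed by $q$. We write $|p|$ and $\langle p\rangle$ for the greatest and the least length of the words $p(a)$, $a\in A$.

A {\it diagram} $E$ is a sequence of morphisms $\sigma_n:V_n\to V_{n+1}^+$, $n\in\ZZ$, such that every letter of $V_{n+1}$ occurs in some $\sigma_n(v)$. Draw an edge from $v\in V_n$ to each letter of $\sigma_n(v)$, with repetitions, and order the edges leaving $v$ as the letters are ordered. For $m<n$ let $\sigma_{m,n}:V_m\to V_n^+$ be the composite morphism. The diagram is {\it simple} if for each $n$ there are $m<n<m'$ such that every vertex of $V_m$ is joined by a path to every vertex of $V_n$, and every vertex of $V_n$ to every vertex of $V_{m'}$.

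Let $X_E$ be the compact space of two-sided paths $x=(x_n)$, where $x_n$ is an edge from $V_n$ to $V_{n+1}$. The {\it leaf} of $x$ consists of the paths which agree with $x$ in all sufficiently negative coordinates. Each leaf is totally ordered by comparison at the first difference. The homoclinic relation $\tilde R_E$ is the union of the compact relations
\[
\tilde R_{E,k}=\{(x,y): x_i=y_i \mbox{ for } |i|>k\},
\]
and it has the inductive limit topology. The {\it lexicographic semigroupoid} is
\[
R_E=\{(x,y)\in\tilde R_E: x\le y\}.
\]
An {\it isomorphism} from $R_E$ to $R_F$ is a homeomorphism $\alpha:X_E\to X_F$ such that $\alpha\times\alpha$ is a homeomorphism of $R_E$ onto $R_F$. By compactness, $\alpha\times\alpha$ then maps each $\tilde R_{E,k}$ into some $\tilde R_{F,k'}$. When the alphabets have one letter these are the semigroupoids over $\ZZ$ of \cite{Plex}.

The {\it $n$-tile} of $x$ is
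\[
T_n(x)=\{y: y_i=x_i \mbox{ for all } i<n\},
\]
and its {\it type} is the initial vertex of $x_n$. It is a compact interval of its leaf, with a least and a greatest point. An $m$-tile of type $v$ is a union of consecutive $n$-tiles whose types spell $\sigma_{m,n}(v)$. Between two $n$-tiles of the same type there is a {\it translation}, the increasing homeomorphism which keeps the coordinates with index at least $n$. In a simple diagram every leaf is dense, and every homoclinic class is dense in each tile of its leaf.

Let $X_E^{\min}$ be the set of paths all of whose edges are least. These are exactly the points which are least in their leaves.

To {\it telescope} a diagram is to keep a set of levels, unbounded in both directions, with the composite morphisms between them. This does not change $X_E$ or $R_E$. A {\it ladder} between $E$ and $F$ is a diagram whose even levels form a telescoping of $E$ and whose odd levels form a telescoping of $F$. A ladder therefore gives an isomorphism from $R_E$ to $R_F$.

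Throughout, a {\it substitution} is a morphism $\sigma:A\to A^+$ whose incidence matrix is primitive, with Perron eigenvalue $\lambda>1$. A second one will be written $\tau:B\to B^+$, with eigenvalue $\mu$. The diagram with $\sigma_n=\sigma$ for all $n$ is simple, and we write $X_\sigma$ and $R_\sigma$ for its path space and semigroupoid. The shift $(Sx)_i=x_{i+1}$ is an automorphism of $R_\sigma$, and $(X_\sigma,S)$ is a mixing subshift of finite type with entropy $\log\lambda$.

Every infinite mixing subshift of finite type over an ordered alphabet arises in this way. If it is defined by allowed blocks of length $k+1$, let $A$ be the set of its blocks of length $k$. Let $\sigma(y_1\dots y_k)$ list the blocks $y_2\dots y_ky$ which can follow, in increasing order of $y$. The block recoding preserves the lexicographic order.

A word is {\it legal} for $\sigma$ if it is a factor of some $\sigma^k(a)$. Equivalently, it is spelled by consecutive tiles of one level in a leaf. By primitivity, a legal word is a factor of $\sigma^k(a)$ for all $a$ and all large $k$. We call $\sigma$ {\it periodic} if its legal words are the factors of $www\dots$ for some word $w$, and {\it aperiodic} otherwise. Again by primitivity, $\sigma$ is periodic as soon as all the powers of one word are legal.

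\section{Two-sided diagrams}

Let $\alpha$ be an isomorphism from $R_E$ to $R_F$. Say that $\alpha$ {\it carries level $n$ to level $N$ by the morphism $p$} if it maps each $n$-tile of type $v$, in an increasing way, onto a union of consecutive $N$-tiles whose types spell $p(v)$. It then also carries level $n'$ to level $N'$ whenever $n'\le n$ and $N'\ge N$.

\begin{theorem}\label{ladder}
Let $E$ and $F$ be simple diagrams and let $\alpha$ be an isomorphism from $R_E$ to $R_F$. For every $n$ there is an $N$, and for every $N$ there is an $n$, such that $\alpha$ carries level $n$ to level $N$. Consequently $R_E$ and $R_F$ are isomorphic if and only if there is a ladder between $E$ and $F$.
\end{theorem}

\begin{mproof}
{\it Step 1. For each $n$ there is an $N_0$ such that $\alpha$ maps every $n$-tile, in an increasing way, into an $N_0$-tile.}

Choose $m>n$ so that every $n$-tile with more than one point contains at least two $m$-tiles. Choose $m'>m$ so that every $m$-tile contains $m'$-tiles of all types. There is an $N_0$ such that points which differ only in coordinates in $[n,m')$ have images in a common $N_0$-tile.

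Let $T$ be an $n$-tile containing $m$-tiles $Q_1<Q_2$. For $z\in T$ and $j=1,2$ choose $z^{(j)}\in Q_j$ differing from $z$ only in coordinates in $[n,m')$. Let $y,z\in T$ be homoclinic, and named so that $z^{(1)}\le y^{(1)}$. Then
\[
z^{(1)}\le y^{(1)}\le z^{(2)}.
\]
These points are homoclinic, so $\alpha$ preserves the inequalities. The outer two images lie in the interval $T_{N_0}(\alpha z)$. Hence so does $\alpha y^{(1)}$, and hence so does $\alpha y$. The homoclinic class of $z$ is dense in $T$, and so $\alpha(T)\subseteq T_{N_0}(\alpha z)$. Strict inequality is an open condition on pairs of points of a tile, so the same density shows that $\alpha$ is increasing on $T$.

Applying this to $\alpha^{-1}$ as well, we see that $\alpha$ is an order isomorphism of each leaf onto a leaf.

{\it Step 2. There is a $K>N_0$ such that the image of every $n$-tile is a union of consecutive $K$-tiles.}

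By Step 1 there is an $n_0<n$ such that $\alpha^{-1}$ maps every $N_0$-tile into an $n_0$-tile. By uniform continuity there is a $K>N_0$ such that the coordinates of $\alpha y$ below $K$ determine the coordinates of $y$ in $[n_0,n)$. So $\alpha^{-1}$ maps every $K$-tile into an $n$-tile. The image of an $n$-tile is an interval inside an $N_0$-tile, and the assertion follows.

Let $N_1\le N_0$ and $N_2\ge K$, and label each $N_2$-tile by its coordinates in $[N_1,N_2)$. We claim the following.
\begin{quote}
$(*)$ There is an $M<n$ such that, for an $n$-tile $T$, the list of labels of the successive $N_2$-tiles in $\alpha(T)$ depends only on the coordinates of $T$ in $[M,n)$.
\end{quote}
Indeed $\alpha(T)$ lies in one $N_1$-tile, so these labels are distinct and come in lexicographic order. It is therefore enough to know the set of labels. By uniform continuity the label at $\alpha y$ depends only on the coordinates of $y$ with index at least some $M<n$. Translation between tiles which agree in $[M,n)$ preserves those coordinates, and this proves $(*)$.

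{\it Step 3. Level $n$ is carried to some level $N$.}

For $N\ge K$ let $w_N(T)$ be the word spelled by the $N$-tiles in $\alpha(T)$. It is determined by $w_K(T)$. By $(*)$ the $n$-tiles fall into finitely many classes, according to their coordinates in $[M,n)$, and the type and $w_K$ are constant on each class. By simplicity we can choose representatives of all the classes in one leaf.

Let $T,T'$ be representatives of the same type, and let $g:T\to T'$ be the translation. Its graph lies in some $\tilde R_{E,k}$. Hence the increasing homeomorphism $h=\alpha g\alpha^{-1}$ from $\alpha(T)$ to $\alpha(T')$ changes only the coordinates in some interval $[-k',k']$. Their new values are continuous functions on $\alpha(T)$, so they are constant on its $N$-tiles when $N$ is large. Then $h$ translates each of these $N$-tiles onto an $N$-tile of the same type, and $w_N(T)=w_N(T')$. One $N$ serves for all pairs of representatives.

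{\it Step 4. Some level $n$ is carried to a given level $N$.}

Apply $(*)$ to the $0$-tiles, with $N_1\le N<N_2$, to obtain $M$. Let $T$ be an $n$-tile, where $n\le M$. The coordinates in $[n,0)$ of the successive $0$-tiles of $T$ depend only on the type of $T$. Hence the list of labels of the $N_2$-tiles in $\alpha(T)$ depends only on this type.

An $N_2$-tile is the first in its $N$-tile exactly when its edges in $[N,N_2)$ are all least. It is the last exactly when they are all greatest. So it remains to show, for sufficiently negative $n$, that $\alpha(T)$ begins and ends with tiles of these kinds. The types of its $N$-tiles can then be read from the labels.

The least point of $T$ lies in the compact set $Y_n$ of paths whose edges are least from index $n$ onwards. As $n\to-\infty$ these sets decrease to $X_E^{\min}$, and $\alpha(X_E^{\min})=X_F^{\min}$ by Step 1. So $\alpha(Y_n)$ eventually lies in the open set of paths whose edges in $[N,N_2)$ are least. Greatest points are dealt with in the same way.

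Finally, use Steps 3 and 4 alternately for $\alpha$ and $\alpha^{-1}$. This gives strictly increasing sequences $(n_i)_{i\in\ZZ}$ and $(N_i)_{i\in\ZZ}$ such that $\alpha$ carries $n_i$ to $N_i$ and $\alpha^{-1}$ carries $N_i$ to $n_{i+1}$. The composite of two consecutive morphisms spells a tile in terms of smaller tiles of the same diagram. Thus the morphisms form a ladder.
\end{mproof}

Now let $\sigma$ be a substitution. Fix a Perron eigenvector $\ell:A\to(0,\infty)$, extended additively to words, so that $\ell(\sigma(a))=\lambda\ell(a)$. Give an $n$-tile of type $a$ the {\it length} $\lambda^{-n}\ell(a)$. Length is additive under subdivision.

The set $X_\sigma^{\min}$ is finite and nonempty, since its points correspond to the periodic points of the map sending $a$ to the first letter of $\sigma(a)$. If $x\in X_\sigma^{\min}$, lay the $n$-tiles of its leaf $L$ end to end along $[0,\infty)$. Each tile of $L$ then occupies an interval. Each $y\in L$ has a {\it position} $d(y)$, the common point of the closed intervals occupied by its tiles.

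\begin{lemma}\label{scale}
An isomorphism $\alpha$ from $R_\sigma$ to $R_\tau$ multiplies the lengths of all tiles by a constant $c(\alpha)$. For any fixed $x\in X_\sigma^{\min}$, the isomorphism is determined by $c(\alpha)$ and the point $\alpha x\in X_\tau^{\min}$.
\end{lemma}

\begin{mproof}
By Theorem \ref{ladder} the total length of the image of an $n$-tile of type $a$ is a number $m_n(a)>0$. If $H$ is the incidence matrix of $\sigma$, then $m_n=H^km_{n+k}$ for all $k\ge0$. By the Perron--Frobenius theorem the images of the positive cone under $H^k$ shrink to the ray through $\ell$. So $m_n=c\lambda^{-n}\ell$ for some constant $c$.

If a tile $T$ in the leaf $L$ of $x$ occupies the interval $I$, then $\alpha(T)$ is the union of tiles in the leaf of $\alpha x$ which occupies $cI$. This determines $\alpha(T)$. Hence $\alpha$ is determined on $L$, which is dense.
\end{mproof}

We call $c(\alpha)$ the {\it scale} of $\alpha$. The shift has scale $\lambda$.

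\section{The aperiodic case}

Following Barge and Diamond \cite{BD}, call $\sigma$ and $\tau$ {\it weakly equivalent} if there are morphisms $p_i:A\to B^+$ and $q_i:B\to A^+$, and positive integers $s_i,t_i$, with
\begin{equation}\label{weak}
q_ip_i=\sigma^{s_i},\qquad p_iq_{i+1}=\tau^{t_i}\qquad (i\ge1).
\end{equation}
The left half of a ladder is a weak equivalence. Weak equivalence is transitive, since it says that the inverse sequences defined by $\sigma$ and $\tau$ are isomorphic as pro-objects.

\begin{theorem}\label{aper}
Let $\sigma$ and $\tau$ be substitutions, with $\sigma$ aperiodic. The following are equivalent.

(i) $R_\sigma$ and $R_\tau$ are isomorphic.

(ii) There is an isomorphism $\alpha$ with $\alpha S^m=S^n\alpha$ for some $m,n\ge1$.

(iii) There are morphisms $p,q$ with $qp=\sigma^m$ and $pq=\tau^n$ for some $m,n\ge1$.

(iv) $\sigma$ and $\tau$ are weakly equivalent.
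\end{theorem}

Call a morphism {\it legal} if it sends legal words to legal words. Call $P:A\to B^+$ {\it divisible} if it is legal and if for every $j$ there are $k\ge0$ and a legal morphism $p$ with $P\sigma^k=\tau^jp$. The same then holds for all larger $k$.

\begin{lemma}\label{legal}
The morphisms in a weak equivalence are divisible. A substitution which is weakly equivalent to a periodic one is periodic.
\end{lemma}

\begin{mproof}
For $k>i$ the relations (\ref{weak}) give
\[
p_i\sigma^{s_{i+1}+\dots+s_k}=\tau^{t_i+\dots+t_{k-1}}p_k,\qquad
q_i\tau^{t_i+\dots+t_{k-1}}=\sigma^{s_i+\dots+s_{k-1}}q_k .
\]
Let $z$ be legal for $\tau$, and let $a\in A$. For large $k$ the word $z$ is a factor of $\tau^{t_i+\dots+t_{k-1}}p_k(a)$. By the first identity $q_i(z)$ is then a factor of $\sigma^{s_i+\dots+s_k}(a)$. So $q_i$ is legal, and by symmetry so is $p_i$. The identities now show that they are divisible. If all powers of $w$ are legal for $\tau$, then all powers of $q_1(w)$ are legal for $\sigma$, and symmetrically.
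\end{mproof}

We need Moss\'e's theorem \cite{Mos} (see also \cite{BSTY}) in the following form.
\begin{quote}
If $\tau$ is aperiodic, there is an integer $\rho$ with this property. Let $z$ be legal, and consider a letter of $\tau(z)$ with at least $\rho$ letters on each side. Then the block of radius $\rho$ around it determines, independently of $z$, the letter $b$ of $z$ from which it comes and its place in $\tau(b)$.
\end{quote}
For a given $\rho$ the property involves only the legal words $z$ of length at most $2\rho+1$, and these can be listed. So a suitable $\rho$ can be found by search.

The next lemma is the main step. Its point is that the bound does not depend on $P$.

\begin{lemma}\label{bounded}
Let $\tau$ be aperiodic. There is a constant $C$, computable from $\sigma$ and $\tau$, with the following property. If $P:A\to B^+$ is divisible, then for all sufficiently large $k$ there are $j\ge0$ and a morphism $p$ with
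\[
P\sigma^k=\tau^jp,\qquad |p|\le C .
\]
\end{lemma}

\begin{mproof}
Choose $r$ so that every letter occurs at least twice in each word $\sigma^r(a)$, and likewise for $\tau^r$. Put $D=\max(|\sigma^r|,|\tau^r|)$. For any morphism $P$ on $A$, any $k\ge r$ and any $j\ge0$, we have
\begin{equation}\label{comp}
|P\sigma^k|\le D\,|P\sigma^{k-r}|\le D\langle P\sigma^k\rangle,\qquad |\tau^j|\le D\langle\tau^j\rangle .
\end{equation}
Also $|\tau^{i+r}|\ge2|\tau^i|$, so that $\sum_{i<j}|\tau^i|\le2r|\tau^j|$.

Moss\'e's property holds for $\tau^j$ with the radius
\[
\rho_j=(\rho+1)\sum_{i<j}|\tau^i| .
\]
To see this by induction, write $\tau^{j+1}(z)=\tau^j(\tau(z))$. The block of radius $\rho_{j+1}$ around a letter determines the origin in $\tau(z)$, and the place, of every letter within distance $(\rho+1)|\tau^j|$. It therefore determines the block of radius $\rho$ in $\tau(z)$ around the origin of the central letter, and Moss\'e's property for $\tau$ applies. With $C_1=2r(\rho+1)+1$ we have $\rho_j+1\le C_1|\tau^j|$.

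Let $\nu$ be the square of the cardinality of $A$, and put $h=P\sigma^{k-\nu}$. Take $k$ so large that $k-\nu\ge r$ and $\langle h\rangle\ge C_1$. Let $j$ be the largest integer with $C_1|\tau^j|\le\langle h\rangle$. By (\ref{comp}),
\begin{equation}\label{size}
|P\sigma^k|\le|\sigma^\nu|\,D\langle h\rangle\le|\sigma^\nu|\,DC_1|\tau^{j+1}|\le C\langle\tau^j\rangle,
\end{equation}
where $C=D^2C_1|\tau|\,|\sigma^\nu|$.

A {\it cut} in $\tau^j(z)$ is a boundary between the images of two letters of $z$. Let $ab$ be legal for $\sigma$ and let $z$ be legal for $\tau$. We claim that in any occurrence of $P\sigma^k(a)\,P\sigma^k(b)$ in $\tau^j(z)$, the junction of the two words is a cut.

Define a map $\pi$ on legal two-letter words by letting $\pi(ab)$ be the last letter of $\sigma(a)$ followed by the first letter of $\sigma(b)$. There are at most $\nu$ such words, so $a'b'=\pi^\nu(ab)$ lies on a cycle of $\pi$. The junction in question has $h(a')$ on its left and $h(b')$ on its right. By divisibility there are $K\ge0$ and a legal morphism $p'$ with $h\sigma^K=\tau^jp'$. Since $a'b'$ lies on a cycle, it equals $\pi^K(a''b'')$ for some legal word $a''b''$. In the word
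\[
\tau^j\bigl(p'(a'')p'(b'')\bigr)=h\sigma^K(a'')\;h\sigma^K(b'')
\]
the junction is a cut, and it too has $h(a')$ on its left and $h(b')$ on its right. The word $p'(a''b'')$ is legal and $\langle h\rangle\ge\rho_j+1$. So Moss\'e's property for $\tau^j$, applied to the letter just after each junction, proves the claim.

Given $a\in A$, choose a legal word $bab'$ of length three. The legal word $P\sigma^k(bab')$ occurs in some $\tau^j(z)$ with $z$ legal. By the claim both ends of $P\sigma^k(a)$ are cuts. Thus $P\sigma^k(a)=\tau^j(p(a))$ for a factor $p(a)$ of $z$, and $|p|\le C$ by (\ref{size}).
\end{mproof}

\begin{prop}\label{effective}
Let $\sigma$ and $\tau$ be aperiodic and injective on words. There is an integer $m_0$, computable from $\sigma$ and $\tau$, such that if they are weakly equivalent then (iii) holds with $m\le m_0$.
\end{prop}

\begin{mproof}
First note that an identity $\sigma^ig=\sigma^k$, with $g$ a morphism, forces $i\le k$ and $g=\sigma^{k-i}$. Otherwise injectivity would make $\sigma^{i-k}g$ the identity, and a positive power of $\sigma$ would be a permutation. The same holds for $\tau$.

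In (\ref{weak}) put $P=p_1$, $Q=q_2$, $s=s_1$ and $t=t_1$. Then
\[
q_1P=\sigma^s,\qquad PQ=\tau^t,\qquad \sigma^sQ=q_1\tau^t .
\]
Let $C$ be the larger of the constants of Lemma \ref{bounded} for the pairs $(\sigma,\tau)$ and $(\tau,\sigma)$. By Lemmas \ref{legal} and \ref{bounded}, for each large $k$ we can write
\[
P\sigma^k=\tau^jp,\qquad Q\tau^{j-t}=\sigma^iq,\qquad |p|,|q|\le C,
\]
where $i,j,p,q$ depend on $k$. The second factorisation is available because $j\to\infty$ with $k$. Now
\[
\sigma^{s+i}qp=\sigma^sQ\tau^{j-t}p=q_1\tau^jp=q_1P\sigma^k=\sigma^{s+k}.
\]
Hence $qp=\sigma^{k-i}$. It follows that $0\le k-i\le e$, where $e$ is the largest integer with $|\sigma^e|\le C^2$.

Let $f$ be the number of morphisms $A\to B^+$ with $|p|\le C$, and put $m_0=f(e+1)$. Among $f+1$ large values of $k$ spaced $e+1$ apart there are two, $k'<k$, with the same $p$. Say $P\sigma^{k'}=\tau^{j'}p$, and let $i,j,q$ be those belonging to $k$. Then $k'<i$, and we put $\tilde q=\sigma^{i-k'}q$. We obtain $\tilde qp=\sigma^{k-k'}$, and
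\[
\tau^{j'}p\tilde q=P\sigma^iq=PQ\tau^{j-t}=\tau^j .
\]
So $p\tilde q=\tau^{j-j'}$. Here $j>j'$, since otherwise $\sigma^{k-k'}$ would be idempotent. Finally $k-k'\le m_0$.
\end{mproof}

\begin{mproof}[Proof of Theorem \ref{aper}]
If (iii) holds then $\dots,p,q,p,q,\dots$ is a ladder. Shifting it by two levels induces $S^m$ on $X_\sigma$ and $S^n$ on $X_\tau$, which gives (ii).

Conversely assume (ii), and let $\alpha$ carry level $0$ to level $N$ by $p$. It then carries level $km$ to level $N+kn$ by the same $p$, for every $k$. For large $k$ the map $\alpha^{-1}$ carries level $N$ to level $km$, by $q$ say. Thus $qp=\sigma^{km}$ and $pq=\tau^{kn}$, which is (iii). Clearly (ii) implies (i), and (i) implies (iv) by Theorem \ref{ladder}.

Assume (iv), so that $\tau$ is aperiodic by Lemma \ref{legal}. We reduce to the injective case by the simplification of Ehrenfeucht and Rozenberg \cite{ER}. If $\sigma$ is not injective on words, then by the defect theorem \cite[Theorem 1.2.5]{Lot} it factors as $\sigma=qp$ through a strictly smaller alphabet. We may assume that $p$ uses every letter of this alphabet. Then $pq$ is a substitution, because $(pq)^{k+1}=p\sigma^kq$. It is weakly equivalent to $\sigma$, and its semigroupoid is isomorphic to $R_\sigma$ by a map commuting with the shifts. Repeating this, we replace $\sigma$ and $\tau$ by injective aperiodic substitutions $\sigma'$ and $\tau'$ which are still weakly equivalent. By Proposition \ref{effective} they satisfy (iii), and so (ii). Hence $\sigma$ and $\tau$ satisfy (ii).
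\end{mproof}

\noindent{\bf Remark.} Condition (ii) gives $\lambda^m=\mu^n$. So, outside the periodic case, isomorphic semigroupoids come from subshifts with conjugate powers, and in particular with commensurable entropies. For example let
\[
\sigma(a)=a^3b^3,\quad\sigma(b)=b^3a^3,\qquad\tau(a)=a^6b^6,\quad\tau(b)=b^6a^6 .
\]
The subshifts $X_\sigma$ and $X_\tau$ are conjugate to the full shifts on $6$ and $12$ symbols, and so their homoclinic relations are isomorphic. But $\sigma$ is aperiodic, since each word $\sigma^k(a)$ can legally be followed by both letters. Hence $R_\sigma$ and $R_\tau$ are not isomorphic.

\section{The periodic case}

Let $\sigma$ be periodic, with a period word $w$ which is not a proper power. Then $w$ occurs in $www\dots$ only at multiples of its length. All powers of $\sigma(w)$ are legal, so $\sigma(w)$ is a power of a rotation of $w$. Therefore $\lambda$ is an integer. Let $\Pi$ be the set of its prime divisors, let $\ZZ_\Pi=\ZZ[1/\lambda]$, and let $U_\Pi\cong\ZZ^{|\Pi|}$ be the group of positive units of $\ZZ_\Pi$. Normalise lengths by $\ell(w)=1$.

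We are free to replace $\sigma$ by a power. Assume first that the first letter map fixes each of its periodic points, and let $x\in X_\sigma^{\min}$. At every level the leaf $L$ of $x$ is spelled by the same infinite word $u=\sigma(u)$. After rotating $w$ we have $u=www\dots$. The left endpoints of the $n$-tiles of $L$ are the nonnegative points of $\lambda^{-n}(J+\ZZ)$, for a finite set $J\subseteq[0,1)$ containing $0$.

Since $1$-tiles subdivide $0$-tiles, multiplication by $\lambda$ maps $J$ into itself modulo $1$. So $J$ consists of rationals. Let $J_0\subseteq J$ be the set of periodic points of this map; their denominators are prime to $\lambda$. Passing to a further power, assume that
\begin{quote}
multiplication by $\lambda$ modulo $1$ maps $J$ into $J_0$ and fixes each point of $J_0$, and each word $\sigma(a)$ contains $w$.
\end{quote}
The left endpoints of all the tiles of $L$ are then the nonnegative points of
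\[
\Lambda_x=\bigcup_{n\in\ZZ}\lambda^{-n}(J+\ZZ)=J_0+\ZZ_\Pi .
\]

The points of $X_\sigma^{\min}$ correspond to the suffixes of $u$ which are fixed by $\sigma$. As $\sigma$ sends the suffix at position $t$ to the suffix at position $\lambda t$, these correspond to the points of $J_0$. Replacing $x$ by the point belonging to $t\in J_0$ replaces $\Lambda_x$ by $\Lambda_x-t$. Thus $\sigma$ determines, up to translation, a finite union $\Lambda(\sigma)$ of cosets of $\ZZ_\Pi$ in $\QQ$. Every translate which contains $0$ has the form $\Lambda_x$. We call $\Lambda(\sigma)$ the {\it pattern} of $\sigma$.

\begin{theorem}\label{per}
Let $\sigma$ and $\tau$ be substitutions, with $\sigma$ periodic. Then $R_\sigma$ and $R_\tau$ are isomorphic if and only if $\tau$ is periodic, $\lambda$ and $\mu$ have the same set $\Pi$ of prime divisors, and
\[
\Lambda(\tau)=c\,\Lambda(\sigma)+\theta
\]
for some $c\in U_\Pi$ and $\theta\in\QQ$. The numbers $c$ which occur are precisely the scales of the isomorphisms.
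\end{theorem}

\begin{mproof}
Since each $\sigma(a)$ contains $w$, two $n$-tiles of $L$ with the same type are displaced by an element of $\lambda^{-n-1}\ZZ$. On the other hand the $n$-tiles, with their types, repeat with period $\lambda^{-n}$. Two points of $L$ are homoclinic exactly when they correspond under a translation of tiles. Hence
\begin{equation}\label{disp}
\{d(y)-d(y'): y,y'\in L \mbox{ homoclinic}\}=\ZZ[1/\lambda].
\end{equation}

Let $\alpha$ be an isomorphism with scale $c$. By Theorem \ref{ladder} and Lemma \ref{legal}, $\tau$ is periodic. By Lemma \ref{scale}, $d(\alpha y)=c\,d(y)$ on $L$, and so (\ref{disp}) gives $c\,\ZZ[1/\lambda]=\ZZ[1/\mu]$. These groups are divisible by the same primes, so $\lambda$ and $\mu$ have the same prime divisors and $c\in U_\Pi$. By Theorem \ref{ladder}, $\alpha$ and $\alpha^{-1}$ preserve the left endpoints of tiles. Thus $c\Lambda_x=\Lambda_{\alpha x}$.

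Conversely, suppose that the conditions hold. Use primes for the data of $\tau$, and choose $x'\in X_\tau^{\min}$, with leaf $L'$, so that $\Lambda_{x'}=c\Lambda_x$. Let $D$ be a common denominator for $J_0$ and $J_0'$ which is prime to $\lambda$. Since $\ZZ_\Pi\cap D^{-1}\ZZ=\ZZ$, we have
\[
\lambda^{-n}(J+\ZZ)\subseteq\Lambda_x\cap\lambda^{-n-1}D^{-1}\ZZ,\qquad
\Lambda_{x'}\cap\mu^{-N}D^{-1}\ZZ\subseteq\mu^{-N}(J'+\ZZ).
\]
Suppose that
\begin{equation}\label{div}
c\lambda^{-n-1}\in\mu^{-N}\ZZ .
\end{equation}
By the two inclusions, the interval of each $n$-tile of $L$, when multiplied by $c$, is a union of intervals of $N$-tiles of $L'$. Two $n$-tiles of the same type give intervals displaced by a multiple of $\mu^{-N}$, and these spell the same word. So we obtain a morphism from level $n$ of $\sigma$ to level $N$ of $\tau$.

As $c\in U_\Pi$, and $\lambda$ and $\mu$ have the same prime divisors, (\ref{div}) holds for given $n$ and all large $N$. It also holds for given $N$ and all sufficiently negative $n$. The same is true with the roles of $\sigma$ and $\tau$ exchanged. Choosing levels alternately, we obtain a two-sided sequence of successively finer subdivisions of $[0,\infty)$. The morphisms between them form a ladder, and the associated isomorphism has scale $c$.
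\end{mproof}

\noindent{\bf Remarks 1.} Every nonempty finite union of cosets of $\ZZ_\Pi$ in $\QQ$ is a pattern. Translate it to contain $0$, and choose representatives $J\subseteq[0,1)$ with a common denominator $D$ prime to $\Pi$. Take $\lambda\equiv1 \pmod D$ with prime divisors $\Pi$. The letters are the arcs into which $J$ divides the circle, and $\sigma$ records the action of $t\mapsto\lambda t$ on them.

\noindent{\bf 2.} The full shifts have the pattern $\ZZ_\Pi$. The substitutions
\[
a\mapsto aba,\quad b\mapsto bab\qquad\mbox{and}\qquad a\mapsto(ab)^2a,\quad b\mapsto b(ab)^6
\]
have the patterns $\{0,\frac12\}+\ZZ[\frac13]$ and $\{0,\frac14\}+\ZZ[\frac13]$. So their semigroupoids are not isomorphic to each other, or to that of any full shift.

\vspace{.2in}
\noindent{\bf Automorphisms}
\vspace{.1in}

For a full shift the automorphism group is $\ZZ^{|\Pi|}$ \cite{Pout}. The next theorem shows that rank greater than one occurs only in the periodic case.

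\begin{theorem}\label{aut}
The scale homomorphism on $\Aut(R_\sigma)$ has finite kernel.

(a) If $\sigma$ is periodic, its image is the group of those $c\in U_\Pi$ for which $c\Lambda(\sigma)$ is a translate of $\Lambda(\sigma)$. This is free abelian of rank $|\Pi|$.

(b) If $\sigma$ is aperiodic, its image is infinite cyclic, and the shift generates a subgroup of finite index in $\Aut(R_\sigma)$. Every isomorphism $\alpha$ from $R_\sigma$ to a semigroupoid $R_\tau$ satisfies $\alpha S^m=S^n\alpha$ for some $m,n\ge1$.
\end{theorem}

\begin{mproof}
By Lemma \ref{scale} the kernel acts freely on the finite set $X_\sigma^{\min}$. Part (a) follows from Theorem \ref{per}, since every $c\equiv1\pmod D$ fixes $\Lambda_x$, and these units have finite index in $U_\Pi$.

Let $\sigma$ be aperiodic, and let an automorphism $\alpha$ carry level $0$ to level $N$ by $P$. For each $j\ge 0$ it also carries some level $-k\le0$ to level $N-j$, by a morphism $p$, and then $P\sigma^k=\sigma^jp$. These morphisms are legal, because the legal words are those spelled by consecutive tiles. So $P$ is divisible. By Lemma \ref{bounded} there is an identity $P\sigma^k=\sigma^jp$ with $|p|\le C$, where $C$ depends only on $\sigma$. Comparing lengths gives
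\[
c(\alpha)\,\lambda^k\ell(a)=\lambda^{j-N}\ell(p(a))\qquad(a\in A).
\]
Hence the scales lie in finitely many cosets of the group generated by $\lambda=c(S)$. This proves the first sentence of (b).

If $\alpha$ maps $R_\sigma$ to $R_\tau$, then $\tau$ is aperiodic and $\alpha S\alpha^{-1}\in\Aut(R_\tau)$. So $\alpha S^m\alpha^{-1}=S^n$ for some $m\ge1$ and some $n$. Taking scales gives $\lambda^m=\mu^n$, and so $n\ge1$.
\end{mproof}

\section{The isomorphism problem}

\begin{theorem}\label{decide}
There is an algorithm which decides, for any substitutions $\sigma$ and $\tau$, whether $R_\sigma$ and $R_\tau$ are isomorphic. There is also an algorithm which decides whether two aperiodic substitutions are weakly equivalent.
\end{theorem}

\begin{mproof}
It is decidable whether an infinite word generated by iterating a morphism is ultimately periodic \cite{HL,Pan}. Applying this to a fixed word of a power, we decide whether each of $\sigma$ and $\tau$ is periodic. If just one of them is, the semigroupoids are not isomorphic.

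If both are periodic, the construction of section 4 computes the sets of primes and the patterns. The set $c\Lambda_x$ depends only on $c$ modulo $D$, and only finitely many translates of a pattern contain $0$. So the condition of Theorem \ref{per} is a finite check.

If both are aperiodic, simplify them as in the proof of Theorem \ref{aper} until no factorisation through a smaller alphabet remains. Each step is a finite search, and the resulting substitutions $\sigma'$ and $\tau'$ are injective. Compute the integer $m_0$ of Proposition \ref{effective} for them. By that proposition and Theorem \ref{aper}, isomorphism and weak equivalence are both equivalent to the existence of $p,q$ with $qp=(\sigma')^m$, $1\le m\le m_0$, and $pq$ a positive power of $\tau'$. Every letter must be used by $p$, so $|p|$ and $|q|$ are at most $|(\sigma')^{m_0}|$. Thus there are finitely many pairs to test.
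\end{mproof}

Barge and Diamond \cite{BD} associate with each aperiodic substitution $\sigma$ another one, $\sigma^*$. It is obtained by a finite rewriting procedure from the asymptotic composants of the tiling space; see also \cite{CE} for an algorithm which finds the asymptotic orbits. They prove that the tiling spaces of $\sigma$ and $\tau$ are homeomorphic if and only if $\tau^*$ is weakly equivalent to $\sigma^*$ or to its reverse. Theorem \ref{decide} makes this criterion effective.

\begin{coroll}
It is decidable whether the one-dimensional tiling spaces of two primitive aperiodic substitutions are homeomorphic.
\end{coroll}

\noindent{\bf Remark.} The classification and the algorithm extend to all infinite irreducible subshifts of finite type. If the period is $k$, the space splits into $k$ open-closed sets, each the closure of a homoclinic class, and these are permuted cyclically by the shift. On each of them the semigroupoid is isomorphic to $R_\sigma$, where $\sigma$ describes a mixing component of the $k$th power. So $k$ and the isomorphism class of $R_\sigma$ form a complete invariant. Reducible and strictly sofic subshifts are not treated here, and no claim is made that the algorithm is efficient.

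\section{Applications to operator algebras}

Let $\sigma$ be a substitution and let $k\ge1$. For $a,b\in A$ form the algebra of upper triangular matrices indexed by the paths from $a$ at level $-k$ to $b$ at level $k$, in lexicographic order. Let ${\cal A}_k$ be the direct sum of these algebras. Embed ${\cal A}_k$ in ${\cal A}_{k+1}$ by
\[
e_{\gamma,\delta}\ \mapsto\ \sum_{\varepsilon,\varepsilon'}e_{\varepsilon\gamma\varepsilon',\,\varepsilon\delta\varepsilon'},
\]
where $\varepsilon$ runs over the edges into $a$ and $\varepsilon'$ over the edges out of $b$. The closed direct limit ${\cal A}(\sigma)$ is the generalised alternation algebra of the Markov chain. It is a triangular subalgebra of the AF C*-algebra of $\tilde R_\sigma$, and its spectrum is $R_\sigma$.

\begin{theorem}
For substitutions $\sigma$ and $\tau$ the following are equivalent, and it is decidable whether they hold.

(i) ${\cal A}(\sigma)$ and ${\cal A}(\tau)$ are isomorphic as complex algebras.

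(ii) ${\cal A}(\sigma)$ and ${\cal A}(\tau)$ are isometrically isomorphic.

(iii) Either both substitutions are aperiodic, and $\sigma^m=qp$ and $\tau^n=pq$ for some morphisms $p,q$ and some $m,n\ge1$; or both are periodic, with the same set of primes $\Pi$, and $\Lambda(\tau)$ is a translate of $c\Lambda(\sigma)$ for some $c\in U_\Pi$.
\end{theorem}

\begin{mproof}
Two triangular AF algebras are isometrically isomorphic if and only if their spectra are isomorphic \cite[Theorem 7.5]{Pbook}. So (ii) and (iii) are equivalent by Theorems \ref{aper} and \ref{per}, and they are decidable by Theorem \ref{decide}.

For triangular limit algebras generated by their order preserving normalisers, algebraic isomorphism implies isomorphism of the spectra \cite{DHK}. The matrix unit $e_{\gamma,\delta}$ acts on $X_\sigma$ by replacing the block $\delta$ with $\gamma$. Two points of its domain have their first difference outside this block, so their order is preserved. The result therefore applies, and (i) implies (ii). The converse is trivial.
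\end{mproof}

In particular, when $\sigma$ is aperiodic, the algebraic structure of ${\cal A}(\sigma)$ determines the subshift $X_\sigma$ up to conjugacy of powers. The generated C*-algebra does not: in the example of section 3 both algebras generate the UHF algebra of type $6^\infty$.

\end{document}
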